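# Plane curves of any large degree with a prescribed number of cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every sufficiently large $d$ and every $k\le 7d^2/24$ there is an irreducible complex plane curve of degree $d$ whose singular points are exactly $k$ ordinary cusps. This was known for $k\le d^2/4-O(d)$, that is, essentially as long as the cusps impose no more conditions than there are parameters. As a consequence, non-empty families of cuspidal curves of negative expected dimension exist in all large degrees, prime degrees included.

## 1. Introduction and main results

We use discriminants of binary cubic forms to construct complex plane curves whose only singular points are ordinary cusps, both the degree and the number of cusps being given in advance. The cubic form depends on a point of the plane. Some cusps come from its triple roots, and others appear because one of its values is almost a perfect cube. The degree is adjusted by making the discriminant divisible by a form of degree at most $3$, and the number of cusps is adjusted by interpolation.

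An *ordinary cusp* is a singular point with local equation $\xi^2=\eta^3$, and a *node* is one with local equation $\xi\eta=0$.

**Definition.** A pair $(d,k)$ is *realizable* if there is an irreducible curve of degree $d$ in $\mathbf P^2=\mathbf{CP}^2$ which has $k$ ordinary cusps and no other singular points.

To find the realizable pairs is a classical problem; see the survey [4]. By Langer's inequality [7], a realizable pair of large degree satisfies
$$k\le \frac{125+\sqrt{73}}{432}\,d^2\approx 0.3091\,d^2. \tag{1}$$
Shustin [9, 10] (see also [4; Theorem 2.6]) proved by patchworking that there is a constant $c$ such that
$$(d,k)\ \text{ is realizable whenever }\ 0\le k\le d^2/4-cd. \tag{2}$$
A cusp imposes two conditions, and the curves of degree $d$ depend on $d(d+3)/2$ parameters. So no method which needs the conditions to be independent can improve the coefficient $1/4$.

Curves with more cusps are known in special degrees. Hirano [5] realized the pairs
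$$d=2\cdot3^j,\qquad k=9(9^j-1)/8,$$
for which $k/d^2\to9/32$. Calabri, Paccagnan and Stagnaro [1], improving a construction of Kulikov, obtained a sequence of pairs with $k/d^2\to 2567/8640\approx0.2971$. The cusps of these curves impose dependent conditions, so the usual deformation argument does not remove them one at a time. For this reason Greuel, Lossen and Shustin [3; Introduction] remarked, about Hirano's curves, that "one cannot expect that all intermediate quantities of cusps may be realized". The same difficulty arises for the intermediate degrees: adding a line creates nodes, which would have to be smoothed while all the cusps are kept.

We show that there are no gaps, either in $k$ or in $d$, up to a bound which exceeds Hirano's.

**Theorem 1.1.** *There is $d_0$ such that every pair $(d,k)$ with*
$$d\ge d_0,\qquad 0\le k\le \frac7{24}\,d^2$$
*is realizable.*

This will be deduced from the following explicit statement.

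**Theorem 1.2.** *Let $d=4n-r$, where $n\ge6$ and $0\le r\le3$, and let $m=\lfloor (n-r)/3\rfloor$. For an integer $\tau$ with $0\le 3\tau\le n-6$, set*
$$\kappa(\tau)=3n^2+2(m-r)(n-2)+3\tau n. \tag{3}$$
*Let $j,\delta\ge0$ and $j+\delta\le\lfloor m/8\rfloor^2$. Then there is an irreducible plane curve of degree $d$ whose singular points are $\kappa(\tau)+j$ ordinary cusps and $\delta$ nodes.*

The proofs of both theorems are completed in Section 8.

Since $7/24\approx0.2917$, Theorem 1.1 covers about $70\%$ of the range between (2) and (1). We do not determine the maximal number of cusps, and in the special degrees of [1] the curves constructed there have more cusps than ours.

Several ingredients of the construction are known.

- Hirano [5] turned tangency points into cusps by triple ramification. Cogolludo-Agustín and Libgober [2] applied this to the tricuspidal quartic.
- Discriminants of binary cubics are the branch curves of triple covers; see Miranda [8].
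- Labs [6], extending an idea of Chmutov, used dessins d'enfants to produce many singular points.

Theorem 1.2 is proved without using results of these papers. For Theorem 1.1 we also use (2).

## 2. Application to equisingular families

Let $V_d(k)$ be the variety of irreducible plane curves of degree $d$ whose singular points are $k$ ordinary cusps. Its *expected dimension* is $d(d+3)/2-2k$. Let $k(d)$ be the largest $k$ for which $V_d(k)$ is non-empty. The two corollaries below follow at once from Theorem 1.1, because $1/4<9/32<7/24$.

**Corollary 2.1.** *We have $\liminf_{d\to\infty}k(d)/d^2\ge7/24$. In every degree $d$, at least $d^2/24-O(d)$ of the varieties $V_d(k)$ are non-empty and have negative expected dimension.* ∎

**Corollary 2.2.** *For all large $j$, every number of cusps from $0$ to $9(9^j-1)/8$ is realizable in degree $2\cdot3^j$.* ∎

**Example 2.3.** Take $n=18$, $r=1$, $\tau=4$ and $j=\delta=0$ in Theorem 1.2. Then $m=5$, and we get a curve of the prime degree $71$ with $1316$ cusps. They impose $2632$ conditions on $2627$ parameters.

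## 3. The discriminant of a binary cubic

We identify the cubic $p=p_0v^3+p_1uv^2+p_2u^2v+p_3u^3$ with a point of $\mathbf C^4$. Its discriminant is the $SL_2$-invariant
$$D(p)=p_1^2\,(p_2^2-4p_1p_3)-p_0\,(4p_2^3-18p_1p_2p_3+27p_0p_3^2). \tag{4}$$
Let $T\subset\mathbf C^4$ be the set of cubes of linear forms, zero included. It is the cone over the twisted cubic.

For a linear form $\varphi=fu+gv$, put $\varphi^\perp=(-g,f)\in\mathbf C^2$. For any binary form $h$, the value $h(\varphi^\perp)$ is a joint $SL_2$-invariant of $h$ and $\varphi$.

**Lemma 3.1.** *(a) On the set $\{p_3\ne0\}$, define coordinates $p_3,t_0,\alpha,\beta$ by*
$$p(t,1)=p_3\big((t-t_0)^3+\alpha(t-t_0)+\beta\big).$$
*Then $T=\{\alpha=\beta=0\}$ and $D=-p_3^4(4\alpha^3+27\beta^2)$ on this set.*

*(b) For linear forms $\varphi,L$ and a cubic $h$, the differential of $D$ satisfies*
$$dD_{\varphi^2L}(h)=-4\,L(\varphi^\perp)^3\,h(\varphi^\perp). \tag{5}$$

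*Proof.* Part (a) is the usual formula for a reduced cubic. In (b), by invariance and continuity we may take $\varphi=u$. Then $p_0=p_1=0$ and $p_2=L(0,1)$, and (4) gives $dD=-4p_2^3\,dp_0$. ∎

Every non-zero cubic can be moved into $\{p_3\ne0\}$ by $SL_2$. Hence (a) describes $D$ near each point of $T\setminus\{0\}$.

## 4. Rational functions with many triple points

**Lemma 4.1.** *Let $\tau\ge0$ and $e\ge3\tau+2$. There are coprime binary forms $P(x,y)$ and $Q(x,y)$ of degree $e$ such that*
$$PQ(P-Q)=N^3M, \tag{6}$$
*where $\deg N=3\tau$ and $NM$ has no multiple factors.*

*Proof.* Draw $\tau+1$ concentric circles on the sphere, and mark one black and one white vertex on each. Join the white vertex of each circle but the last to the black vertex of the next one.

We obtain a connected bipartite graph with $3\tau+2$ edges. In each colour it has $\tau$ vertices of valence $3$ and one vertex of valence $2$. It has $\tau$ faces with six sides and two faces with two sides. Hence it defines permutations $g_1,g_2,g_3$ of the edges which generate a transitive group, satisfy $g_1g_2g_3=1$, and have the cycle types
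$$(3^\tau,2),\qquad(3^\tau,2),\qquad(3^\tau,1,1).$$
For $i=1,2$, write $g_i=g_i'h_i$, where $h_i$ is the $2$-cycle of $g_i$.

Add $e-3\tau-2$ new symbols. For each of them, append to the sequence $g_1',h_1,g_2',h_2,g_3$ two copies of a transposition which exchanges it with an old symbol. The new sequence has product $1$ and acts transitively on $e$ symbols. Its total ramification is
$$6\tau+2+2(e-3\tau-2)=2e-2.$$

By the Riemann existence theorem, this sequence is the monodromy of a rational function $P/Q$ of degree $e$, with $g_1',g_2',g_3$ placed over $0,\infty,1$. Each of these three fibres consists of $\tau$ triple points and of simple points. This gives (6). ∎

## 5. A hypersurface in a vector bundle

Let $d,n,r,m,\tau$ be as in Theorem 1.2, and let $P,Q,N,M$ be given by Lemma 4.1 with $e=n-4$. We regard them as forms on the plane with coordinates $(x:y:z)$. The only common zero of $P$ and $Q$ is $o=(0:0:1)$. Set
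$$L=Qu-Pv,\qquad \Pi=uv(u-v).$$
Then $L^\perp=(P,Q)$ and $\Pi(L^\perp)=N^3M$.

Let $\mathcal V$ be the total space of the globally generated vector bundle
$$\mathcal O(r)\oplus\mathcal O(2)^{2}\oplus\mathcal O(4-r)^{3}\oplus\mathcal O(n-r-3m)\oplus\mathcal O(m)$$
on $\mathbf P^2$. Denote the coordinates on the five summands by $R,\varphi,\psi,a,w$. We view $\varphi$ as a linear form and $\psi$ as a quadratic form in $u,v$. Define
$$q=\varphi^2+R\psi,\qquad p=qL+Raw^3\,\Pi,\qquad H=D(p)/R. \tag{7}$$
The coefficients of the cubic $p$ are sections of the pull-back of $\mathcal O(n)$. For $R=0$ we have $p=\varphi^2L$, so $D(p)$ is divisible by $R$. Thus $H$ is a regular section of the pull-back of $\mathcal O(d)$. Each section $s$ of $\mathcal V$ gives a ternary form $H\circ s$ of degree $d$.

**Remark.** If $q$ were a general constant form, the equation $D(qL+Z\Pi)=0$ would define a tricuspidal quartic in the plane $(P:Q:Z)$. The lines $P=0$, $Q=0$, $P=Q$ would be three concurrent tangents, and $Z=0$ would be the bitangent. This accounts for the constant $7/24=(3+3\cdot\frac13+\frac23)/16$. However, preimages of a quartic under morphisms have degrees divisible by $4$. We let $q$ vary in order to split off the factor $R$.

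Let $\mathcal V_o$ be the fibre over $o$, and let $\mathcal U=\mathcal V\setminus(\mathcal V_o\cup\{R=0\})$. We introduce four subsets:
$$S_0=\{R=L(\varphi^\perp)=0\}\setminus\mathcal V_o,\qquad S_1=\mathcal U\cap\{p\in T\},$$
$$S_2=\mathcal U\cap\{w=0,\ L^2\mid p\},\qquad S_3=\mathcal U\cap\{N=0,\ L^2\mid p\}.$$

A subset of $\mathcal V$ will be called *small* if it lies in an algebraic subset of codimension at least $3$. We say that $H$ is *cuspidal along $S$* at a point if, in suitable local analytic coordinates $\xi,\eta,\dots$, we have $S=\{\xi=\eta=0\}$ and $H$ is a unit times $\xi^2-\eta^3$.

We shall work in the following charts. Cover $\mathbf P^2\setminus\{o\}$ by finitely many Zariski open sets on each of which $\mathcal O(1)$ is trivial and one of $P,Q$ has no zeros. Over each of them, make a unimodular substitution of $u,v$ with regular coefficients which carries $L$ to $u$. This changes neither $H$ nor the scheme $p^{-1}(T)$. After the substitution,
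$$p_0=R\,a\,M\,(wN)^3. \tag{8}$$

**Lemma 5.1.** *Outside a small subset of $\mathcal U$ the following holds.*

*(a) The cubic $p$ is non-zero, and the scheme $p^{-1}(T)$ is smooth.*

*(b) The set $\{H=dH=0\}$ is the disjoint union of $S_1$, $S_2$, $S_3$, and $H$ is cuspidal along each of them.*

*Proof.* In our charts, $(p_1,p_2,p_3)$ is an invertible affine function of $\psi$, since $R\neq0$. So we may use $p_1,p_2,p_3$ as coordinates in place of $\psi$. By (8), $p_0$ is a function of the remaining coordinates. We have
$$S_2=\{w=p_1=0\},\qquad S_3=\{N=p_1=0\}.$$
The curve $NM=0$ is smooth outside $o$, and $R\,\partial p_0/\partial R=p_0$. Hence
$$\{dp_0=0\}=\{w=0\}\cup\{N=0\}\cup\{a=M=0\}\subset\{p_0=0\}. \tag{9}$$

We discard the set $\{p_0=p_1=p_2=0\}$, and also the set where $p_1$ and at least two of $a,M,w,N$ vanish. Both sets are small. On their complement, $p\ne0$ and the sets $S_1,S_2,S_3$ are disjoint.

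Consider a remaining point with $p\in T$. A cube with $p_0=0$ has $p_1=p_2=0$, so here $p_0\ne0$. By (9), $dp_0\ne0$, and the map $p$ to $\mathbf C^4$ is a submersion. Thus $p^{-1}(T)$ is smooth, and $H$ is cuspidal along $S_1$ by Lemma 3.1(a).

Now consider a remaining point with $H=0$ and $p\notin T$. By (5), $dD_p$ is a non-zero multiple of the evaluation at the double root of $p$. Therefore $dH=0$ if and only if this root is $(0:1)$ and $dp_0=0$. By (9), this happens exactly on $S_2\cup S_3$.

At a point of $S_2\cup S_3$ we have $p_0=p_1=0$ and $p_2\ne0$, so both brackets in (4) are units. By (8), $p_0$ is a unit times $w^3$ near $S_2$, and a unit times $N^3$ near $S_3$. Each of the pairs $(p_1,w)$ and $(p_1,N)$ is part of a coordinate system at the respective points. Hence $H$ is cuspidal along $S_2$ and $S_3$. ∎

The next lemma shows that the division by $R$ leaves no singularities in codimension $2$.

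**Lemma 5.2.** *Outside a small subset of $\mathcal V\setminus\mathcal U$ the following holds.*

*(a) The cubic $p$ is non-zero, and there are no points with $H=dH=0$.*

*(b) We have $p\in T$ exactly on $S_0$. Near a point of $S_0$, the ideal of the scheme $p^{-1}(T)$ is $\big(R,\ L(\varphi^\perp)^2\big)$.*

*Proof.* On $\mathcal V_o$ we have $p=Raw^3\Pi$. We discard the small set
$$\mathcal V_o\cap\{Raw=0\}. \tag{10}$$
At the other points of $\mathcal V_o$, the cubic $p$ has three distinct roots, so $H\ne0$.

It remains to consider the points with $R=0$ in our charts. Write $\varphi=fu+gv$, so that $L(\varphi^\perp)=-g$. Then
$$p=\varphi^2u+Rh,\qquad h=\psi u+aw^3\Pi,\qquad h(0,1)=aM(wN)^3,$$
where $\Pi$ is written in the new variables. For $R=0$, the cubic $p$ lies in $T$ if and only if $g=0$. By (5),
$$H|_{R=0}=4g^3\,h(-g,f).$$
If $g\ne0$, the derivative of this expression with respect to the coefficient of $u^2$ in $\psi$ is $-4g^6\neq0$. So $dH\ne0$ there.

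On $S_0=\{R=g=0\}$ we discard the small set
$$S_0\cap\{faMwN=0\}. \tag{11}$$
Near any other point of $S_0$, put $\gamma=g/f$. For $R=0$ we have $p(t,1)=f^2t(t+\gamma)^2$. Hence the functions $\alpha,\beta$ of Lemma 3.1(a) take the form
$$\alpha=-\tfrac13\gamma^2+RA,\qquad \beta=-\tfrac2{27}\gamma^3+RB$$
with holomorphic $A$ and $B$. At our point, $B=h(0,1)/f^2\ne0$.

Modulo $\beta$, the function $R$ is a multiple of $\gamma^3$, and so $\alpha$ is a unit times $\gamma^2$. Thus $(\alpha,\beta)=(R,\gamma^2)$, which proves (b). Finally,
$$H|_{\gamma=0}=-p_3^4\,R\,(27B^2+4RA^3).$$
So $dH\neq0$ at our point, which completes (a). ∎

We fix a closed algebraic set $\mathcal B\subset\mathcal V$ of codimension at least $3$ which contains all the sets discarded in these two proofs. We also require it to contain the sets $\overline{S_i}\setminus S_i$, which are small because each $S_i$ has codimension at least $2$. Outside $\mathcal B$, the sets $S_0,\dots,S_3$ are disjoint closed submanifolds of codimension $2$.

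## 6. Counting the cusps

Call a section $s$ of $\mathcal V$ *admissible* if it misses $\mathcal B$ and is transversal to $S_0,\dots,S_3$.

**Lemma 6.1.** *An admissible section $s$ meets $S_1\cup S_2\cup S_3$ at exactly $\kappa(\tau)$ points. Each of them is an ordinary cusp of the curve $H\circ s=0$.*

*Proof.* The second assertion follows from Lemma 5.1(b) and transversality. Let $k_i$ be the number of points of $s^{-1}(S_i)$. We use the same letters for the expressions on $\mathcal V$ and for their pull-backs by $s$. Since $s$ misses (10), we have $Raw\ne0$ at $o$.

*The set $S_0$.* The forms $R$ and $L(\varphi^\perp)$ have degrees $r$ and $n-2$. Their common zeros are the points of $s^{-1}(S_0)$, and all these intersections are transversal. So $k_0=r(n-2)$.

*The set $S_1$.* The cubic $p$ vanishes nowhere. Hence its coefficients, which are forms of degree $n$, define a morphism $\mathbf P^2\to\mathbf P^3$. The preimage of the twisted cubic is a finite scheme. The twisted cubic is a smooth curve of degree $3$, so this scheme has length $3n^2$. By Lemmas 5.1(a) and 5.2(b), it consists of $k_1$ points of length $1$ and $k_0$ points of length $2$. Thus
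$$k_1=3n^2-2r(n-2).$$

*The set $S_2$.* Consider the forms $w$ and $q(P,Q)$, of degrees $m$ and $2(n-2)$. The point $o$ is not a common zero of them. A common zero with $R=0$ would be mapped by $s$ into (11). So all common zeros are mapped into $\mathcal U$. There $q(P,Q)=p_1$ on $\{w=0\}$, so the two equations define $S_2$ with its reduced structure. Hence
$$k_2=2m(n-2).$$

*The set $S_3$.* Let $\Lambda$ be one of the $3\tau$ lines of the curve $N=0$. On $\Lambda\setminus\{o\}$, the root of $L$ is a fixed root $t_\Lambda$ of $\Pi$. So $t_\Lambda$ is a root of $p$ along all of $\Lambda$. It is a multiple root exactly where a certain fixed linear combination of the coefficients of $p$ vanishes. This combination is a form of degree $n$ on $\Lambda$.

This form does not vanish at $o$, where $p$ has distinct roots. It has no zeros with $R=0$, since $s$ misses (11). At the other points it is a unit times $p_1$. So its zeros are the points of $\Lambda\cap s^{-1}(S_3)$, and they are simple. Hence
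$$k_3=3\tau n.$$

The sum $k_1+k_2+k_3$ is the number (3). ∎

## 7. An interpolation lemma

Let $\xi,\eta$ be coordinates on an affine chart $\mathbf C^2\subset\mathbf P^2$. A *grid of size $\ell$* is a set $G=G_1\times G_2\subset\mathbf C^2$ with $|G_1|=|G_2|=\ell$.

**Lemma 7.1.** *Let $Z$ be a subset of a grid $G$ of size $\ell$, and let $m\ge8\ell$.*

*(a) Any collection of $3$-jets at the points of $Z$ is induced by a form of degree $m$.*

*(b) The forms of degree $m$ whose $3$-jets vanish on $Z$ have no common zeros in $\mathbf P^2\setminus Z$.*

*(c) A curve of degree $c$ contains at most $c\ell$ points of $Z$.*

*Proof.* We may assume $\ell\ge1$. For $z=(\xi_0,\eta_0)\in G$, set
$$E_z=\prod_{\xi_1\in G_1\setminus\{\xi_0\}}(\xi-\xi_1)^4\prod_{\eta_1\in G_2\setminus\{\eta_0\}}(\eta-\eta_1)^4 .$$
This polynomial has degree $8\ell-8$, is non-zero at $z$, and has zero $3$-jet at the other points of $G$. Linear combinations of the $E_z$ with cubic polynomials as coefficients give (a).

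The homogenizations of $\prod_{\xi_1\in G_1}(\xi-\xi_1)^4$ and $\prod_{\eta_1\in G_2}(\eta-\eta_1)^4$ have zero $3$-jets on $G$ and no other common zeros in $\mathbf P^2$. Add to them the $E_z$ with $z\in G\setminus Z$, and multiply by arbitrary forms of the complementary degrees. This gives (b).

Suppose that a curve of degree $c$ contains exactly $i$ of the $\ell$ vertical lines of the grid. It meets each of the others in at most $c-i$ points of $G$. So it contains at most $i\ell+(\ell-i)(c-i)\le c\ell$ points of $G$, which gives (c). ∎

## 8. Proof of Theorems 1.1 and 1.2

We use Bertini's theorem in the following form. Let $\Phi:Y\times\mathcal A\to Y'$ be a submersion of smooth complex varieties. Then, for a general $\sigma\in\mathcal A$, the map $\Phi(\cdot,\sigma)$ is transversal to a given smooth locally closed subvariety of $Y'$. Moreover, the preimage under this map of a given algebraic set of codimension $c$ has codimension at least $c$.

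*Proof of Theorem 1.2.* Put
$$\mathcal X=\{H=0\}\setminus(\mathcal B\cup S_1\cup S_2\cup S_3).$$
By Lemmas 5.1 and 5.2, we have $dH\ne0$ on $\mathcal X$. Let $\mathcal E$ be the total space of $\mathcal O(m)$.

*Step 1 (choice of $R,\varphi,\psi,a$).* Sections $R,\varphi,\psi,a$ of the first four summands of $\mathcal V$ define a map $\iota:\mathcal E\to\mathcal V$ over $\mathbf P^2$. These summands are globally generated. So we can choose the sections in such a way that $Ra\not\equiv0$, the set $\iota^{-1}(\mathcal B)$ is finite, and $\iota$ is transversal to $\mathcal X$ and to each $S_i\setminus\mathcal B$.

The set $Y=\iota^{-1}(\mathcal B\cup S_0\cup\dots\cup S_3)$ then has dimension at most $1$. Outside $Y$, the function $H\circ\iota$ has non-zero differential on its zero set. Hence it has no multiple factors.

Over an affine chart of $\mathbf P^2$, the function $H\circ\iota$ is a polynomial in $w$ of degree $12$, with leading coefficient $R^3a^4D(\Pi)$. Therefore there is a non-empty Zariski open set $U\subset\mathbf C^2$, disjoint from the projection of $Y$, over which this polynomial has $12$ simple roots.

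*Step 2 (the additional singular points).* Let $\ell=\lfloor m/8\rfloor$. A general translate of any grid of size $\ell$ lies in $U$. Choose a subset $Z$ of such a grid with $j+\delta$ elements.

For each $z\in Z$, choose a root of $H\circ\iota$ over $z$. Near this root we have
$$H\circ\iota=\text{unit}\cdot(w-\theta_z),$$
where $\theta_z$ is a holomorphic germ at $z$. Use affine coordinates $\xi,\eta$ centred at $z$. Let $\mathcal A$ be the set of forms $W$ of degree $m$ whose $3$-jet at $z$ is that of

- $\theta_z+\xi^2-\eta^3$, for $j$ chosen points $z$ of $Z$;
- $\theta_z+\xi\eta$, for the other $\delta$ points $z$ of $Z$.

By Lemma 7.1(a), $\mathcal A$ is a non-empty affine space.

For $W\in\mathcal A$, let $s=\iota\circ W$, and let $C$ be the curve $H\circ s=0$ of degree $d$. At a point of $Z$, a local equation of $C$ is $\xi^2-\eta^3$ or $\xi\eta$, plus terms of order at least $4$. So $C$ has $j$ ordinary cusps and $\delta$ nodes on $Z$. Since $Z\subset U$, the set $s(Z)$ is disjoint from $\mathcal B$ and from all the $S_i$.

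*Step 3 (choice of $W$).* By Lemma 7.1(b), the evaluation map
$$(\mathbf P^2\setminus Z)\times\mathcal A\to\mathcal E$$
is a submersion. Hence, over $\mathbf P^2\setminus Z$, a general $W\in\mathcal A$ misses the finite set $\iota^{-1}(\mathcal B)$ and is transversal to $\iota^{-1}(\mathcal X)$ and to each $\iota^{-1}(S_i\setminus\mathcal B)$.

For such a $W$, the section $s$ is admissible, and it is transversal to $\mathcal X$ outside $Z$. So the singular points of $C$ outside $Z$ are exactly the points of $s^{-1}(S_1\cup S_2\cup S_3)$. By Lemma 6.1, they are $\kappa(\tau)$ ordinary cusps.

*Step 4 (irreducibility).* The curve $C$ is reduced, because it has finitely many singular points. Suppose that it is a union of two curves of degrees $c$ and $d-c$, with $1\le c\le d/2$. A cusp has only one branch, so the two curves meet only at nodes of $C$. Thus they have $c(d-c)\ge cd/2$ distinct common points, all in $Z$. Since $\ell<d/2$, this contradicts Lemma 7.1(c). ∎

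*Proof of Theorem 1.1.* Write $d=4n-r$ with $0\le r\le3$, and let $\tau_1=\lfloor(n-6)/3\rfloor$. We have $n=d/4+O(1)$, while $m$ and $\tau_1$ are both $d/12+O(1)$. By (3),
$$\kappa(0)=\frac{11}{48}d^2+O(d),\qquad \kappa(\tau_1)=\frac7{24}d^2+O(d),\qquad \kappa(\tau+1)-\kappa(\tau)=3n.$$
On the other hand,
$$\lfloor m/8\rfloor^2=d^2/9216+O(d).$$
For large $d$, this number exceeds both $3n$ and $7d^2/24-\kappa(\tau_1)$. Hence every integer $k$ with $\kappa(0)\le k\le7d^2/24$ can be written as
$$k=\kappa(\tau)+j,\qquad 0\le\tau\le\tau_1,\quad 0\le j\le\lfloor m/8\rfloor^2 .$$
By Theorem 1.2 with $\delta=0$, the pair $(d,k)$ is realizable.

Since $11/48<1/4$, the pairs with $k<\kappa(0)$ are realizable for large $d$ by (2). ∎
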